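\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Blow-ups, the integral identity and the motivic integration map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\renewcommand{\k}{{\bf k}}
\newcommand{\vp}{\varphi}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Integration map for $3d$ Calabi-Yau categories}

Let $\CC$ be an ind-constructible $3$-dimensional Calabi-Yau category over a field $\k$ of characteristic zero, endowed with orientation data and with a class map to a lattice $\Gamma$. Every object $E$ has a potential, a formal series whose critical locus describes the deformations of $E$. Kontsevich and Soibelman use the motivic Milnor fiber $MF$ of this series to attach to $E$ a weight $w(E)$. Their main result (\cite{KS}, Theorem 8) is the following. We recall the definitions in Section 4.1.

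\begin{thm}\label{main}
Integration against $w$ is a homomorphism $\Phi:H(\CC)\to{\mathcal R}_\Gamma$ of $\Gamma$-graded algebras from the motivic Hall algebra to the motivic quantum torus.
\end{thm}

This homomorphism turns Harder-Narasimhan filtrations into the wall-crossing formula for motivic Donaldson-Thomas invariants. In \cite{KS} it is obtained conditionally on an integral identity, stated there as Conjecture 4. With the notation $\vp=1-MF$ the identity reads as follows.

\begin{thm}\label{identity}
Let $V_1,V_2,V_3$ be finite-dimensional vector spaces over a field $K$ of characteristic zero. Let $W$ be a formal series on $V_1\times V_2\times V_3$ such that $W(0)=0$ and $W(tx,t^{-1}y,z)=W(x,y,z)$. Then
$$\int_{x\in V_1}\vp_{(x,0,0)}(W)=\LL^{\dim V_1}\,\vp(W_{|V_3})\,\,.$$
\end{thm}

Our aim is to give a short proof of both theorems. Notice that Theorem \ref{main} needs the identity in this generality: potentials are only formal series, and residue fields of families of objects are not algebraically closed.

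\subsection{Relation with earlier work}

L\^e \cite{Le} proved the identity over algebraically closed fields, after a localization, by means of Hrushovski-Kazhdan integration. For regular functions Nicaise and Payne \cite{NP} deduced it from a tropical Fubini theorem based on the same theory, and L\^e and Nguyen \cite{LN1} from equivariant integration on arc spaces. Categorical versions are discussed in \cite{Ph}, \cite{Zh}. The only proof known to us for formal series over an arbitrary field of characteristic zero is due to Nguyen \cite{Ng}. It develops motivic integration on special rigid varieties, including a domination theorem for their formal models and a Fubini theorem.

The geometry which we use comes from a different line of work. Joyce and Song (\cite{JS}, Theorem 5.11) compared two blow-ups in order to prove the Euler characteristic version of formula (\ref{flip}) below, and Jiang \cite{Ji} studied its motivic version. The closest work to ours is that of Bu \cite{Bu}. He proves the identity for regular functions over an algebraically closed field, with arbitrary weights, using weighted blow-ups and a theory of nearby cycles on algebraic stacks. As we recall it, his proof also concludes by adding a variable, so we claim no priority for either of the two steps of Section 2.3. For varieties the blow-up formula for nearby cycles is due to Bittner \cite{Bit}, see also \cite{GLM}.

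We make two simplifications.

1) We work with ordinary schemes projective over a ring of formal series. For them the blow-up formula can be read off from the definition of $MF$. This one formula gives both Theorem \ref{identity} and the passage from polynomials to formal series in the Thom-Sebastiani theorem. No rigid geometry, model theory or nearby cycles on stacks are needed for this, and we never divide by $\LL-1$.

2) We compute the weight from the complex of endomorphisms instead of its cohomology. All extensions of two given objects then have the same graded space of endomorphisms, and all factors of the weight except $\vp$ become constant. This replaces the study of jumping ranks and quadratic forms in \cite{KS}, Section 6.3. The relation between orientation data and non-minimal potentials is studied in detail by Davison \cite{Da}.

\subsection{About the content of the paper}

Section 2 contains the proof of Theorem \ref{identity}. Its only inputs are resolution of singularities and the fact that $MF$ is well-defined. Section 3 checks the elementary properties of the factors of the weight. In Section 4 we prove Theorem \ref{main} and deduce the Factorization Property. From \cite{KS} we take only definitions.

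\section{Motivic Milnor fiber and blow-ups}

\subsection{Recollection on motivic Milnor fibers}

Let $K$ be a field of characteristic zero. For a $K$-variety $Y$ we denote by $\M(Y)$ the Grothendieck group of varieties over $Y$ with a good action of $\mu=\varprojlim\mu_n$, with the class $\LL$ of the affine line inverted. It is a ring under the convolution product (\cite{Loo}, \cite{GLM}), called exotic in \cite{KS}. Multiplication by a class with trivial action is the fiber product, pull-backs are ring homomorphisms, and the projection formula holds. We write $\int_Y:\M(Y)\to\M(K)$ for the push-forward.

Equalities in $\M(Y)$ can be checked {\it pointwise}, that is, over the residue fields of all scheme points of $Y$. Indeed, a finite set of relations over a generic point spreads out to an open subset, and one concludes by noetherian induction.

Let $f$ be a function on a regular scheme $X$. A {\it resolution} of $f$ is a projective morphism $X'\to X$ which is an isomorphism over $\{f\ne0\}$, such that $X'$ is regular and $f$ defines on it a simple normal crossing divisor $\sum N_iD_i$. Components of $X$ on which $f=0$ are thus discarded. Let $D_I^0$ be the set of points which lie exactly on the $D_i$ with $i\in I$. Near such a point $f=v\prod_{i\in I}x_i^{N_i}$, where $v$ is a unit. The equations $t^mv=1$, with $m=\gcd_{i\in I}N_i$, define a $\mu_m$-cover $\widetilde D^0_I\to D_I^0$. We will use three known results.

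\medskip
{\bf (R)} (\cite{Hi}; \cite{Te}, Section 1.1.) A reduced excellent noetherian scheme of characteristic zero has a projective desingularization which is an isomorphism over the regular locus. On a connected regular such scheme, a function $f\neq0$ has a resolution obtained by blowing up regular centers. If $Z$ is a regular closed subscheme, one can choose it so that the closure of $Z\cap\{f\ne0\}$ is regular and transversal to all strata $D_I^0$.

\medskip
{\bf (MF)} (\cite{DL}; for formal series \cite{Le} and \cite{LN2}, Section 4.) For $f\in K[[x_1,\dots,x_d]]$ with $f(0)=0$ the element
\begin{equation}\label{MF}
MF(f)=\sum_{I\ne\emptyset}(1-\LL)^{\#I-1}\,[\widetilde D_I^0{}_{|X'_0}]\in\M(K)\,\,,
\end{equation}
where $X'_0$ is the fiber over the closed point, does not depend on the resolution.\footnote{The formal case also follows from the polynomial one and weak factorization for excellent schemes \cite{AT}. A blow-up whose center has normal crossings with the divisor is, in formal coordinates at any point, a resolution of a monomial.}

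\medskip
{\bf (TS)} (\cite{DL}, \cite{Loo}; over any $K$ see \cite{GLM}, Theorem 5.18.) Put $\vp=1-MF$ and $(f\oplus g)(x,y)=f(x)+g(y)$. For {\it polynomials} $f,g$ vanishing at the origin one has $\vp(f\oplus g)=\vp(f)\vp(g)$.

\medskip
It is clear from (\ref{MF}) that $\vp(0)=1$, that $\vp(f)=0$ if $df(0)\ne0$, and that $\vp(f)$ is not affected by a {\it dummy} variable, i.e. one on which $f$ does not depend.

The definition of the weight also uses that $MF$ is a motivic function of parameters. Let us recall the reason. Let $B$ be a smooth finitely generated domain and $0\ne f\in(x)\subset B[[x]]$. The ring $B[[x]]$ is excellent, so $f$ has a resolution in which the preimage of $\{x=0\}$ is a union of some of the $D_i$. Over a dense open subset of $\op{Spec}B$ the strata of this union are smooth. There the resolution specializes to a resolution of every member of the family, and (\ref{MF}) defines the required function. One continues by noetherian induction.

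\subsection{The blow-up formula}

\begin{defn}
A model is a regular scheme $X$ projective over a ring $R=K[[u_1,\dots,u_N]]$, together with a series $f\in R$ without constant term. We denote by $X_0$ the closed fiber of $X$.
\end{defn}

A point $x\in X_0$ with residue field $F$ gives a rational point of $X\otimes_RF[[u]]$. The completed local ring at this point is a ring of formal series over $F$, so $f$ defines a germ $f_x$. We put $\vp_x(f)=\vp(f_x)\in\M(F)$.

By excellence, the morphism from the spectrum of this completed ring to $X$ is regular. Hence it pulls back a resolution of $f$ to a resolution of $f_x$. Therefore for {\it any} resolution of a model the sum (\ref{MF}), regarded over $X_0$, is the motivic function $x\mapsto MF(f_x)$. In particular, two models with a common resolution have the same $\int_{X_0}MF$. We set
$$S(X)=\int_{x\in X_0}\vp_x(f)\in\M(K)\,\,.$$

\begin{prp}\label{blowup}
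Let $X$ be a model and $Z\subset X$ a regular closed subscheme of pure codimension $c\geqslant1$. Then
$$S(\op{Bl}_ZX)=S(X)+([\PP^{c-1}]-1)\,S(Z)\,\,.$$
\end{prp}

{\it Proof.} The classes of the closed fibers satisfy this relation, so it suffices to prove it for $\int MF$. By (R) there is a resolution $X'\to X$ in which the closure $Z'$ of $Z\cap\{f\ne0\}$ is regular and transversal to all strata. By transversality $Z'\to Z$ is a resolution, and $f$ defines a simple normal crossing divisor on $\op{Bl}_{Z'}X'$. In both cases the strata, multiplicities and covers are pulled back from $X'$. The map $\op{Bl}_{Z'}X'\to X'$ is a Zariski locally trivial $\PP^{c-1}$-bundle over $Z'$ and an isomorphism elsewhere. So the relation holds for $Z'\subset X'$, term by term in (\ref{MF}).

It remains to observe that $\op{Bl}_{Z'}X'$ and $\op{Bl}_ZX$ have a common resolution. They have the same open subset $\{f\neq0\}$, and we apply (R) to its closure in their fiber product over $X$. $\blacksquare$

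\subsection{Proof of the integral identity}

Put $\vp_0=\vp(W_{|V_3})$. If $V_1$ or $V_2$ is zero then $W=W_{|V_3}$ and Theorem \ref{identity} is clear. So we assume that both spaces are non-zero.

{\it Step 1.} Every monomial of $W$ has the same degree in $x$ and in $y$. Hence $W(x,y,z)=f(x\otimes y,z)$ for a series $f$ in the ring $R$ of formal functions on $(V_1\otimes V_2)\times V_3$. Let $P_i$ be the projective space of lines $l_i\subset V_i$. Consider the varieties
$$X_1=\{(l_1,u,z)\,|\,u\in l_1\otimes V_2\},\qquad X_2=\{(l_2,u,z)\,|\,u\in V_1\otimes l_2\},$$
$$X_{12}=\{(l_1,l_2,u,z)\,|\,u\in l_1\otimes l_2\}\,\,,$$
where $z\in V_3$. They are vector bundles over $P_1$, $P_2$, $P_1\times P_2$, and they are projective over $(V_1\otimes V_2)\times V_3$. After the base change to $R$ they become models.

The projection $X_{12}\to X_i$ is the blow-up of the locus $Z_i=\{u=0\}=P_i\times V_3$, and $S(Z_i)=[P_i]\vp_0$. By Proposition \ref{blowup},
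$$S(X_1)+([P_2]-1)[P_1]\vp_0=S(X_{12})=S(X_2)+([P_1]-1)[P_2]\vp_0\,\,,$$
that is,
\begin{equation}\label{flip}
S(X_1)-[P_1]\vp_0=S(X_2)-[P_2]\vp_0\,\,.
\end{equation}

{\it Step 2.} Let us add to $V_1$ a dummy coordinate $s$ and see how the terms of (\ref{flip}) change. The scheme $X_1$ is covered by the charts $x_i=1$, on which the function is $W_{|x_i=1}$. Similarly $X_2$ is covered by the charts $y_j=1$. Each of these charts just acquires the dummy variable $s$.

The closed fiber $P_2$ stays the same, so the RHS does not change. The closed fiber $P_1$ grows to $P_1\sqcup V_1$. The new points form the closed fiber of the chart $s=1$, on which the function is $W$ itself. So the LHS increases by
$$\int_{x\in V_1}\vp_{(x,0,0)}(W)-\LL^{\dim V_1}\vp_0\,\,.$$
This difference is therefore zero, and Theorem \ref{identity} is proved. $\blacksquare$

\medskip
The version with constructible parameters follows, since it can be checked pointwise.

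\subsection{Thom-Sebastiani theorem for formal series}

\begin{prp}\label{TS}
The formula $\vp(f\oplus g)=\vp(f)\vp(g)$ holds for formal series.
\end{prp}

{\it Proof.} For models $(X,f)$ over $K[[u]]$ and $(Y,g)$ over $K[[v]]$ let $X\boxtimes Y$ be the fiber product of their base changes to $K[[u,v]]$, with the function $f\oplus g$. It is a model with the closed fiber $X_0\times Y_0$, and its germs are direct sums of germs of $f$ and $g$. We prove by induction on $\dim X+\dim Y$ that
$$S(X\boxtimes Y)-S(X)S(Y)=0\,\,.$$
By Proposition \ref{blowup} and the induction hypothesis, the LHS does not change when we blow up a regular center in $X$ or in $Y$. By (R) we may thus assume that every germ of $f$ and of $g$ is zero or a monomial times a unit. Extracting a root and rescaling one coordinate, we make the unit constant. Now (TS) applies at every point of $X_0\times Y_0$. $\blacksquare$

\section{Factors of the motivic weight}

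\subsection{Quadratic forms and the ring of coefficients}

Let $\NN(Y)$ be the quotient of $\M(Y)[\LL^{1/2}]$ by the relations
\begin{equation}\label{conic}
[C\to Y]=(1+\LL)[Z\to Y]
\end{equation}
for all $\mu$-equivariant smooth conic bundles $C\to Z$ over $Y$. These relations are preserved by convolution, pull-back and push-forward, and they spread out from generic points. So equalities in $\NN(Y)$ can still be checked pointwise. We will prove Theorem \ref{main} with coefficients in
$$D=\NN(\k)\big[\,[GL(n)]^{-1},\,n\geqslant1\,\big]\,\,.$$

This ring maps onto the ring $\overline{D^\mu}$ used in \cite{KS}. Indeed, there a $\mu_n$-variety $Z$ is replaced by the family $(Z\times{\bf G}_m)/\mu_n$ over ${\bf G}_m$, and families are compared fiberwise in the Grothendieck group of rational homological motives. Relation (\ref{conic}) holds already for rational Chow motives. Namely, a smooth conic bundle is \'etale locally trivial. So by \'etale descent \cite{CD} the classes $1$ and $c_1(T_{C/Z})$ identify its rational motive over $Z$ with that of $\PP^1\times Z$. Finally, geometric motives and Chow motives over a field have the same Grothendieck group \cite{Bo}.

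Let $J_2(K)$ be the quotient of $\Z\times K^\times/(K^\times)^2$ by the element $(2,-1)$. A non-degenerate quadratic form $q=\sum_{i=1}^r a_ix_i^2$ has the class $[q]=(r,\prod a_i)$ in this group.

\begin{lmm}\label{quadric}
There is a homomorphism $I:J_2(K)\to\NN(K)^\times$ such that $I([q])=\LL^{-\op{rk}q/2}\vp(q)$.
\end{lmm}

{\it Proof.} The RHS is multiplicative by (TS). The form $q=ax^2+by^2$ is resolved by one blow-up. Put $Z=\{q=0\}\subset\PP^1$ and $C=\{q=t^2\}\subset\PP^2$. Then
$$MF(q)=[C\setminus Z]+(1-\LL)[Z]=1+\LL-\LL[Z]\,\,.$$
Hence $\LL^{-1}\vp(q)=[Z]-1$, where $Z\simeq\op{Spec}K[s]/(s^2+ab)$. This depends only on $ab$ modulo squares, and equals $1$ if $ab=-1$. The Lemma follows by diagonalization. $\blacksquare$

\subsection{Square roots of determinants}

A {\it square root} of a super line $L$ is a super line $\lambda$ with an isomorphism $\lambda^{\otimes2}\simeq L$. Isomorphism classes of square roots of the trivial line form the group $J_2(K)$. Here $(1,a)$ is the odd line having a vector with square $a$. Thus two square roots of the same line have a ratio in $J_2(K)$.

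For a finite-dimensional complex $P$ let $\det P$ be its super determinant \cite{KM}. It depends only on the underlying graded space, it is multiplicative in exact sequences, and it is canonically isomorphic to $\det H(P)$. Put $P^\vee=P^*[-3]$. Since both the dual and the odd shift invert the determinant, there is an isomorphism $\delta_P:\det P\to\det P^\vee$. It depends only on the graded space and is compatible with isomorphisms, direct sums and passage to cohomology.

We call a complex $A$ {\it self-dual} if it has a non-degenerate symmetric pairing of degree $-3$ compatible with the differential. Then $q_A(x)=\frac12(dx,x)$ is a non-degenerate quadratic form on $A^1/\op{Ker}d$. If $A=P\oplus P'$ is a sum of isotropic graded subspaces then $P'=P^\vee$, and $1\otimes\delta_P$ makes $\det P$ a square root of $\det A$. In particular we have the square root $\lambda(A)=\det A^{\le1}$.

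One can rescale $\delta_P$ by $c^{\chi(P)}$, and the constant $c$ is left implicit in \cite{KS}. We fix it by requiring that for an acyclic self-dual complex $A=(K\to K)$ in degrees $1,2$ the class of $\lambda(A)$ is $[q_A]$. Both classes are multiplied by the same scalar when $d$ is rescaled, so this is a single condition.

\begin{lmm}\label{roots}
Let $A$ be a self-dual complex.

a) One has $\lambda(A)/\lambda(H(A))=[q_A]$.

b) For any isotropic decomposition $A=P\oplus P'$ the square roots $\det P$ and $\lambda(A)$ are isomorphic.
\end{lmm}

{\it Proof.} a) Split off a space of cocycles representing $H(A)$, and then diagonalize $q_A$. This presents $A$ as an orthogonal sum of $H(A)$, of acyclic complexes $K\to K$ in degrees $1,2$, and of a complex $U\oplus U^\vee$ with $U$ acyclic in degrees $\le1$. The last summand contributes the trivial square root, because $\delta$ is compatible with passage to cohomology. The complexes $K\to K$ contribute $[q_A]$.

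b) Since $A=A^\vee$, the map $\delta_A$ is a scalar. It is multiplicative in orthogonal sums, independent of $d$, and equal to $1$ for acyclic $A$. As a graded space with a pairing, $A$ is a sum of planes $B_j=K[-j]\oplus K[j-3]$ with $j\le1$. Both $B_1$ and $B_j\oplus B_{j-1}$ admit acyclic self-dual differentials. So $\delta_A=1$ for all $A$.

For $e\in\det P$ and $e'=\delta_P(e)$ this says that $e'\cdot\delta_{P'}(e')=e\cdot\delta_P(e)$ in $\det A$. In other words, $\delta_P:\det P\to\det P'$ is an isomorphism of square roots. Applying this to the orthogonal summand $P^{\geqslant2}\oplus P'^{\,\le1}$ we get
$$\det P\simeq\det P^{\le1}\otimes\det P'^{\,\le1}=\lambda(A)\,\,.\quad\blacksquare$$

\subsection{Potentials of twisted complexes}

Consider a $3d$ Calabi-Yau category over $K$ in the sense of \cite{KS}, Section 3.3. It is a weakly unital $A_\infty$-category with finite-dimensional complexes of morphisms and a cyclically invariant non-degenerate pairing of degree $-3$. Its twisted complexes form a category of the same kind, and we include them among the objects. For an object $E$ the complex $\op{End}(E)$ is self-dual, and we denote its quadratic form by $q_E$. The {\it potential} is the series
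$$W_E(x)=\sum_{n\geqslant1}\frac{(m_n(x,\dots,x),x)}{n+1}\,\,,\qquad x\in\op{End}^1(E)\,\,.$$
Its differential is the pairing with $m(x)=\sum_n m_n(x,\dots,x)$.

A cocycle $\alpha\in\op{Hom}^1(E_2,E_1)$ defines the twisted complex $E_\alpha=(E_1\oplus E_2,\alpha)$, which is the extension of $E_2$ by $E_1$ with the class $\alpha$. The space $\op{End}(E_\alpha)$ is $\op{End}(E_1\oplus E_2)$ with the same pairing, and its operations are obtained by inserting $\alpha$ in all possible ways. Therefore
\begin{equation}\label{shift}
W_{E_\alpha}(x)=W_{E_1\oplus E_2}(\alpha+x)\,\,,
\end{equation}
as both sides vanish at $0$ and have the same differential.

\begin{lmm}\label{minimal}
a) After a formal change of coordinates and up to dummy variables, $W_E=W_E^{min}\oplus q_E$, where $W_E^{min}$ has no terms of degree less than $3$.

b) The element $\vp(W_E^{min})=\vp(W_E)/\vp(q_E)$ depends only on the isomorphism class of $E$.
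\end{lmm}

The equality in b) follows from Proposition \ref{TS}. It shows that all splittings as in a) give the same element. This includes the splitting provided by a cyclic minimal model \cite{Ka}, which is the one used in \cite{KS}.

{\it Proof.} We use the formal Morse lemma with parameters. Suppose that $f(0,v)$ has a non-degenerate critical point at $0$, and let $v(a)$ be the solution of $\partial_vf(a,v)=0$. Then $f$ is equivalent to the direct sum of $f(a,v(a))$ and a non-degenerate quadratic form.

a) For $g\in\op{End}^0(E)$ consider the vector field $\xi_g(x)=d_xg$, where $d_x=\sum m_n(x,\dots,x,\bullet,x,\dots,x)$. By cyclicity and the $A_\infty$-relations, $\xi_gW_E=\pm(d_xm(x),g)=0$. Choose $g_i$ such that the vectors $\xi_{g_i}(0)=m_1(g_i)$ form a basis of the coboundaries in $\op{End}^1(E)$. Let $\Sigma$ be any complement to the coboundaries. The successive formal flows of the $\xi_{g_i}$ identify $W_E$ with $W_{E|\Sigma}$, up to dummy variables. Now apply the Morse lemma.

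b) First let $T=(F\oplus C,\beta)$, where $\beta\in\op{Hom}^1(C,F)$ and $C$ is isomorphic to zero. We claim that $W_F^{min}$ can serve as $W_T^{min}$. In each of the spaces
$$\op{End}^1(F),\quad\op{Hom}^1(C,F),\quad\op{Hom}^1(F,C),\quad\op{End}^1(C)$$
choose a complement to the coboundaries, with coordinates $a,b,c,e$ respectively. The complex $\op{End}(T)$ is filtered by the four blocks, and three of them are acyclic. So its spectral sequence degenerates, and the sum $\Sigma$ of our complements is a complement to the coboundaries in $\op{End}^1(T)$. By (\ref{shift}),
$$W_{T|\Sigma}=W_F(a)+W_C(e)+(\text{terms containing }c)\,\,.$$
The Hessian in $(b,e,c)$ has zero $bb$ and $be$ blocks. The blocks $(m_1b,c)$ and $(m_1e,e)$ are non-degenerate by acyclicity. Hence this Hessian is non-degenerate. For given $a$ we find the critical point by putting $c=e=0$ and solving $\partial_cW_T=0$ for $b$. The critical value is $W_F(a)$, and the claim follows from the Morse lemma.

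Now let $u:E\to E'$ be a cocycle representing an isomorphism, and let $i:E\to E$ represent the identity. Put $T=(E\oplus E'\oplus E[1],\,i+u)$. The claim applies to $T$ with $F=E$, $C=Cone(u)$, and also with $F=E'$, $C=Cone(i)$. Hence $\vp(W_E^{min})=\vp(W_T^{min})=\vp(W_{E'}^{min})$. $\blacksquare$

\section{The integration map}

\subsection{Orientation data, Hall algebra and quantum torus}

We return to the category $\CC$ of Theorem \ref{main}. For a field $K\supset\k$ the $K$-points of the stack $Ob(\CC)$ are the objects of a triangulated Calabi-Yau category over $K$, to which Section 3.3 applies. Every twisted complex is isomorphic to an object of this category. The class map $\op{cl}$ is additive in exact triangles and satisfies $\langle\op{cl}(E),\op{cl}(F)\rangle=\chi(E,F)$. For a graded space $P$ we put $\chi_{\le n}(P)=\sum_{i\le n}(-1)^i\dim P^i$, and we write $(E,F)_{\le n}=\chi_{\le n}(\op{Ext}^\bullet(E,F))$.

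{\it Orientation data} (\cite{KS}, Section 5.2) consist of square roots $\sqrt\DD_E$ of the lines $\det\op{Ext}^\bullet(E,E)=\det\op{End}(E)$. They depend constructibly on $E$ and are compatible with isomorphisms. For every extension one requires that
\begin{equation}\label{orient}
\sqrt\DD_{E_\alpha}\simeq\sqrt\DD_{E_1}\otimes\sqrt\DD_{E_2}\otimes\det\op{Hom}^\bullet(E_1,E_2)
\end{equation}
as square roots of $\det\op{End}(E_\alpha)=\det\op{End}(E_1\oplus E_2)$. The last equality is the multiplicativity of determinants in exact triangles, written at the level of complexes.

The {\it motivic weight} (\cite{KS}, Section 6.2) is the motivic function with values
$$w(E)=\LL^{\frac12(E,E)_{\le1}}\,\vp(W_E^{min})\,I\big(\sqrt\DD_E/\lambda(\op{Ext}^\bullet(E,E))\big)\,\,.$$
By Lemma \ref{minimal} it can be computed from any twisted complex isomorphic to $E$.

The {\it motivic Hall algebra} $H(\CC)$ is spanned over $\Z[\LL^{\pm1}]$ by the classes $[Y/G\to Ob(\CC)]$, where $Y$ is a variety and $G$ is a product of general linear groups. To multiply two such classes one takes the total space of the constructible bundle $\op{Ext}^1(E_2,E_1)$ over $Y_1\times Y_2$, divided by $G_1\times G_2$. It is mapped to $Ob(\CC)$ by $\alpha\mapsto E_\alpha$ and counted with the factor $\LL^{-(E_2,E_1)_{\le0}}$.

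The {\it quantum torus} ${\mathcal R}_\Gamma$ is the $D$-algebra with the basis $\hat e_\gamma$, $\gamma\in\Gamma$, and the product $\hat e_{\gamma_1}\hat e_{\gamma_2}=\LL^{\frac12\langle\gamma_1,\gamma_2\rangle}\hat e_{\gamma_1+\gamma_2}$. For a family of objects of class $\gamma$ one sets
$$\Phi\big([Y/G\to Ob(\CC)]\big)=[G]^{-1}\Big(\int_Yw\Big)\,\hat e_\gamma\,\,.$$

\subsection{Proof of Theorem \ref{main}}

{\it Step 1.} By the above definitions, $\Phi$ is multiplicative if the following equality of motivic functions holds on $Y_1\times Y_2$:
\begin{equation}\label{goal}
\LL^{-(E_2,E_1)_{\le0}}\int_{\alpha\in\op{Ext}^1(E_2,E_1)}w(E_\alpha)=\LL^{\frac12\chi(E_1,E_2)}\,w(E_1)\,w(E_2)\,\,.
\end{equation}
Indeed, one integrates it over $Y_1\times Y_2$ and divides by $[G_1][G_2]$. We check (\ref{goal}) pointwise. So $E_1,E_2$ are now two objects over a field $K$. Put
$$M=\op{Hom}^\bullet(E_2,E_1),\qquad N=\op{Hom}^\bullet(E_1,E_2)=M^\vee,\qquad W=W_{E_1\oplus E_2}\,\,.$$

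{\it Step 2.} For any twisted complex $E$ one has $(E,E)_{\le1}=\chi_{\le1}(\op{End}(E))+\op{rk}q_E$. Hence Lemmas \ref{quadric}, \ref{roots}a) and \ref{minimal} give
$$w(E)=\rho(E)\,\vp(W_E),\quad\text{where}\quad\rho(E)=\LL^{\frac12\chi_{\le1}(\op{End}(E))}\,I\big(\sqrt\DD_E/\lambda(\op{End}(E))\big)\,\,.$$
The graded space $\op{End}(E_\alpha)$ is the orthogonal sum of $\op{End}(E_1)$, $\op{End}(E_2)$ and $N\oplus M$. By Lemma \ref{roots}b) we have $\lambda(N\oplus M)\simeq\det N$. Therefore (\ref{orient}) shows that $\rho(E_\alpha)$ does not depend on $\alpha$ and is equal to
$$\rho:=\LL^{\frac12(\chi_{\le1}(M)+\chi_{\le1}(N))}\rho(E_1)\rho(E_2)\,\,.$$
By (\ref{shift}) we obtain $w(E_\alpha)=\rho\,\vp_\alpha(W)$ for every cocycle $\alpha\in M^1$, over any extension of $K$.

{\it Step 3.} Let $B^1\subset Z^1\subset M^1$ be the coboundaries and the cocycles. We have $Z^1\simeq\op{Ext}^1(E_2,E_1)\times B^1$ and $(E_2,E_1)_{\le0}=\chi_{\le0}(M)-\dim B^1$. The differential of $W$ at $\alpha\in M^1$ is the pairing with $m_1(\alpha)$, so $\vp_\alpha(W)=0$ outside of $Z^1$. Thus the LHS of (\ref{goal}) equals
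$$\LL^{-\chi_{\le0}(M)}\,\rho\int_{\alpha\in M^1}\vp_\alpha(W)\,\,.$$
A cyclic word of composable morphisms contains equally many letters from $M$ and from $N$. So Theorem \ref{identity} applies to $W$ with $V_1=M^1$, $V_2=N^1$ and $V_3=\op{End}^1(E_1)\oplus\op{End}^1(E_2)$. Together with Proposition \ref{TS} it shows that the integral is $\LL^{\dim M^1}\vp(W_{E_1})\vp(W_{E_2})$. Hence the LHS of (\ref{goal}) is
$$\LL^{\frac12(\chi_{\le1}(N)-\chi_{\le1}(M))}\,w(E_1)\,w(E_2)\,\,.$$
Since $M^i$ is dual to $N^{3-i}$, we have $\chi_{\le1}(N)-\chi_{\le1}(M)=\chi(N)=\chi(E_1,E_2)$. This proves (\ref{goal}).

Finally, $w(0)$ is invertible, and (\ref{goal}) gives $w(0)=w(0)^2$. So $\Phi(1)=1$, and the Theorem is proved. $\blacksquare$

\subsection{Factorization Property}

Fix a constructible stability structure on $\CC$. For a strict sector $V$ with a branch of the logarithm, let $\CC_V$ be the category generated under extensions by the semistable objects with arguments in $V$. The motivic Donaldson-Thomas invariant is $A_V^{mot}=\Phi(A_V^{\op{Hall}})$. Here $A_V^{\op{Hall}}$ is the class of the stack of objects of $\CC_V$, and $\Phi$ is applied in each degree. The argument of \cite{KS} now gives the wall-crossing formula unconditionally.

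\begin{cor}
If $V=V_1\sqcup V_2$ in the clockwise order, then $A_V^{mot}=A_{V_1}^{mot}A_{V_2}^{mot}$.
\end{cor}

{\it Proof.} The Harder-Narasimhan filtration puts each $E\in\CC_V$ into a unique exact triangle $E_1\to E\to E_2$ with $E_i\in\CC_{V_i}$. The fiber of the map $E\mapsto(E_1,E_2)$ is the quotient of $\op{Ext}^1(E_2,E_1)$ by the trivial action of $\op{Ext}^0(E_2,E_1)$. Since $V$ is strict, negative $\op{Ext}$-groups vanish, so the latter group has the class $\LL^{(E_2,E_1)_{\le0}}$. Hence $A_V^{\op{Hall}}=A_{V_1}^{\op{Hall}}A_{V_2}^{\op{Hall}}$. By the Support Property this product is a finite sum in each degree, and we apply Theorem \ref{main}. $\blacksquare$

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AT} D.~Abramovich, M.~Temkin, {\it Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory {\bf 13} (2019).

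\bibitem{Bit} F.~Bittner, {\it On motivic zeta functions and the motivic nearby fiber}, Math. Z. {\bf 249} (2005).

\bibitem{Bo} M.~Bondarko, {\it Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura}, J. Inst. Math. Jussieu {\bf 8} (2009).

\bibitem{Bu} C.~Bu, {\it A motivic integral identity for $(-1)$-shifted symplectic stacks}, arXiv:2405.10092.

\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise, {\it Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{Da} B.~Davison, {\it Invariance of orientation data for ind-constructible Calabi-Yau $A_\infty$ categories under derived equivalence}, arXiv:1006.5475.

\bibitem{DL} J.~Denef, F.~Loeser, {\it Geometry on arc spaces of algebraic varieties}, Progr. Math. {\bf 201} (2001), arXiv:math/0006050.

\bibitem{GLM} G.~Guibert, F.~Loeser, M.~Merle, {\it Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. {\bf 132} (2006), arXiv:math/0312203.

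\bibitem{Hi} H.~Hironaka, {\it Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. {\bf 79} (1964).

\bibitem{Ji} Y.~Jiang, {\it On motivic Joyce-Song formula for the Behrend function identities}, arXiv:1601.00133.

\bibitem{JS} D.~Joyce, Y.~Song, {\it A theory of generalized Donaldson-Thomas invariants}, arXiv:0810.5645.

\bibitem{Ka} H.~Kajiura, {\it Noncommutative homotopy algebras associated with open strings}, Rev. Math. Phys. {\bf 19} (2007).

\bibitem{KM} F.~Knudsen, D.~Mumford, {\it The projectivity of the moduli space of stable curves, I}, Math. Scand. {\bf 39} (1976).

\bibitem{KS} M.~Kontsevich, Y.~Soibelman, {\it Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Le} Q.~T.~L\^e, {\it Proofs of the integral identity conjecture over algebraically closed fields}, Duke Math. J. {\bf 164} (2015), arXiv:1206.5334.

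\bibitem{LN1} Q.~T.~L\^e, H.~D.~Nguyen, {\it Equivariant motivic integration and proof of the integral identity conjecture for regular functions}, arXiv:1802.02377.

\bibitem{LN2} Q.~T.~L\^e, H.~D.~Nguyen, {\it Equivariant motivic integration on special formal schemes}, arXiv:2206.01005.

\bibitem{Loo} E.~Looijenga, {\it Motivic measures}, S\'eminaire Bourbaki, Expos\'e 874.

\bibitem{Ng} H.~D.~Nguyen, {\it Motivic integration on special rigid varieties and the motivic integral identity conjecture}, arXiv:2208.03921.

\bibitem{NP} J.~Nicaise, S.~Payne, {\it A tropical motivic Fubini theorem with applications to Donaldson-Thomas theory}, arXiv:1703.10228.

\bibitem{Ph} K.~B.~Pham, {\it The integral identity conjecture in motivic homotopy theory}, arXiv:2411.19699.

\bibitem{Te} M.~Temkin, {\it Functorial desingularization over ${\bf Q}$: boundaries and the embedded case}, Israel J. Math. {\bf 224} (2018), arXiv:0912.2570.

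\bibitem{Zh} B.~Zhang, {\it Categorical motivic integration}, arXiv:2612.26371.

\end{thebibliography}
\end{document}
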